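\documentclass[a4paper,12pt]{amsart}

\usepackage{a4wide}
\usepackage{amssymb}
\usepackage{tikz}

\newtheorem{lemma}{Lemma}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{question}{Question}

\newcommand{\Crt}{\operatorname{crt}}
\newcommand{\Cr}{\operatorname{cr}}
\newcommand{\unc}{\operatorname{unc}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}

\title{A tanglegram approximation scheme}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The Tanglegram Layout Problem asks for plane drawings of two rooted binary trees, facing each
other, that minimize the number of crossings in a given matching between their leaves. For two
complete trees it is NP-hard, and the best known approximation ratio has been $2$. We give a
polynomial time approximation scheme, which requires only that one of the trees has logarithmic
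height. If one tree is complete, the ratio $1+\eps$ is reached in time $f(\eps)n^{O(1)}$. This
settles two problems of Buchin et al. The proof rests on counting copies of one of the two forbidden
subtanglegrams of the tanglegram Kuratowski theorem.
\end{abstract}

\maketitle

\section{Introduction}
The theorem of Buchin, Buchin, Byrka, N\"ollenburg, Okamoto, Silveira and Wolff \cite{buchin} that
the crossing number of a tanglegram can be approximated within a factor of $2$ applies when both
trees are complete. Some restriction is to be expected: they also showed that, under the Unique
Games Conjecture, no constant factor can be achieved for arbitrary binary trees. They left open
whether the factor $2$ can be lowered, and whether it helps if only one of the two trees is
complete. In this paper we answer both questions. If one tree is complete, or merely has logarithmic
height, then every factor $1+\eps$ can be achieved in polynomial time, whatever the other tree is
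(Theorem~\ref{thm:main} and Corollary~\ref{cor:ptas}). For fixed $\eps$ the running time is singly
exponential in the height, and under a standard hypothesis this cannot be improved
(Corollary~\ref{cor:lower}).

Our argument has parallels with the tanglegram Kuratowski theorem of Czabarka, Sz\'ekely and Wagner
\cite{kurat}. Its proof either finds a non-planar subtanglegram on four matching edges, or zips
smaller layouts together along a path between the two roots. In our setting,
choices made in different branches of a tree interact only through copies of one such
subtanglegram. These copies force crossings, and the crossings pay for the information that is lost
when layouts are zipped together. We begin with the definitions.

\section{Tanglegrams}

All trees are rooted and {\em binary}: every vertex is a leaf or an internal vertex with two
children. The {\em height} of a tree is the largest number of internal vertices on a path from the
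root to a leaf. For $0<\alpha\le 1/2$, a tree is {\em $\alpha$-balanced} if every child has at least
$\alpha$ times as many leaves below it as its parent. A tree is {\em complete} if all leaves are at
the same distance from the root. A complete tree with $n$ leaves is $\frac12$-balanced and has
height $\log_2 n$.

A {\em tanglegram} $T=(L,R,\sigma)$ of {\em size} $n\ge2$ is given by a left tree $L$, a right tree
$R$, and a perfect matching $\sigma$ that joins the $n$ leaves of $L$ to the $n$ leaves of $R$. We
identify a leaf with its matching edge, and a vertex with the set of leaves below it. Thus vertices
are subsets of $\sigma$, and two vertices of the same tree are either nested or disjoint.

An {\em order} of $L$ is a bijection $p:\sigma\to\{1,\dots,n\}$ such that $p(u)$ is an interval of
integers for every vertex $u$ of $L$. The {\em orientation} of an internal vertex tells which of its
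children comes first. Orientations can be chosen independently, and each choice gives exactly one
order. The interval $p(u)$ is determined by the orientations of the proper ancestors of $u$. Orders
of $R$ are defined in the same way. A {\em layout} of $T$ is a pair $(p,q)$, where $p$ is an order
of $L$ and $q$ is an order of $R$. One draws it by placing the leaves on two parallel lines in these
orders, with the matching between the lines and the trees outside.

\section{Tanglegram crossing number and its approximation}

Two matching edges {\em cross} in the layout $(p,q)$ if $p$ and $q$ rank them differently. We write
$\Cr(p,q)$ for the number of crossing pairs. The {\em tanglegram crossing number} $\Crt(T)$ is the
minimum of $\Cr(p,q)$, and the Tanglegram Layout Problem asks for a layout that attains it. The
problem arises in the comparison of phylogenetic trees \cite{page}. Fernau, Kaufmann and Poths
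\cite{fernau} proved that it is NP-hard and fixed-parameter tractable in the number of crossings,
and it remains NP-hard for two complete trees \cite{buchin}. It can be written as a problem of
deleting edges from a signed graph to make it balanced \cite{bocker}, so the algorithm of
\cite{acmm} approximates it within $O(\sqrt{\log n})$. We know of no better earlier guarantee when
just one tree is complete, and of no improvement on the factor $2$ when both are; see also the
account of the literature in \cite{dobler}.

For a loopless multigraph $G$, let $\unc(G)$ be the least number of edges that have both ends in the
same part, over all partitions of the vertices into two parts. The following lemma is the reduction
of \cite{buchin}, which builds on \cite{fernau}. We include a proof because we need to keep track of
the heights.

\begin{lemma}\label{lem:hard}
Given a loopless multigraph $G$ with $\nu$ vertices and $m\ge1$ edges, one can construct in
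polynomial time an integer $D$ and a tanglegram $T$, with both trees of height
$2\nu+O(\log(\nu+m))$, such that
$$\unc(G)\,D\le\Crt(T)<(\unc(G)+1)\,D.$$
\end{lemma}

\begin{proof}
Let the vertices be $1,\dots,\nu$, and put $W=m^2(2\nu+1)$ and $D=m(2\nu+1)W$, so that $W^2=mD$.
Take bundles $A_i$ and $B_i$ of $W$ matching edges for each $i$, and a bundle $Z$ of $D$ matching
edges. Each bundle carries a tree of minimum height, which is used in both $L$ and $R$. The tree $L$
has a path from the root to $Z$, from which $A_1,B_1,\dots,A_\nu,B_\nu$ hang in this sequence. In
$R$ the sequence is $B_1,A_1,\dots,B_\nu,A_\nu$. For every edge $ij$ of $G$ with $i<j$, add a
matching edge from the subtree of $L$ that hangs with $A_i$ to the subtree of $R$ that hangs with
$B_j$. The new leaves of each such subtree form a tree of minimum height, attached as the sibling of
the bundle.

Given a partition, put $A_i$ before $Z$ and $B_i$ after $Z$ in both trees if $i$ is in the first
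part, and do the opposite otherwise. Order each bundle identically in the two trees. Then no two
bundle edges cross. An added edge crosses $Z$ exactly when its edge of $G$ lies inside a part, and
it crosses fewer than $(2\nu+1)W$ edges outside $Z$. This gives the upper bound.

Now take any layout. If some bundle is on different sides of $Z$ in the two trees, or if some $A_i$
and $B_i$ are on the same side, then there are at least $W^2\ge\unc(G)D$ crossings. Otherwise the
sides of the $A_i$ define a partition, and each edge inside a part causes $D$ crossings.
\end{proof}

Once $p$ is fixed, the best $q$ is easy to find \cite{fernau,venkat}. Let $v$ be an internal vertex
of $R$ with children $v_1,v_2$, and put $P_v=v_1\times v_2$ and $w_v=|P_v|$. Any two matching edges
form a pair in exactly one $P_v$. For $e=(a,b)\in P_v$, let $u(e)$ be the lowest common ancestor of
$a$ and $b$ in $L$. Call $e$ {\em positive} if $p(a)<p(b)$, and {\em negative} otherwise. This sign
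depends only on the orientation of $u(e)$. Depending on the orientation of $v$, the crossing pairs
in $P_v$ are either the positive ones or the negative ones. Hence, if $c_v$ is the proportion of
positive pairs in $P_v$, then
\begin{equation}\label{eq:oneside}
\Cr(p):=\min_q\Cr(p,q)=\sum_v w_v\min(c_v,1-c_v).
\end{equation}

We replace \eqref{eq:oneside} by a sum whose terms involve boundedly many matching edges. Sampling
is a standard tool for dense optimization problems \cite{akk,ks}; here we sum over all samples, so
nothing is random. Let $k\ge2$. A {\em sample} at $v$ is a sequence $(e_1,\dots,e_k)\in P_v^k$, and
its {\em weight} is $w_v^{1-k}$. If exactly $i$ of its entries are positive, its {\em score} is
$\min(i,k-i)/k$, which is at most $1/2$. Let $S_k(p)$ be the sum of weight times score over all
samples at all $v$.

\begin{lemma}\label{lem:sample}
Every order $p$ of $L$ satisfies
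$$\Bigl(1-\frac{2}{\sqrt k}\Bigr)\Cr(p)\le S_k(p)\le\Cr(p)
\qquad\text{and}\qquad \Cr(p)\le 2S_2(p).$$
\end{lemma}

\begin{proof}
Fix $v$ and let $c=\min(c_v,1-c_v)$. The contribution of $v$ to $\Cr(p)$ is $w_vc$, and its
contribution to $S_k(p)$ is $w_v\,\EE\min(X,k-X)/k$, where $X$ is binomial with parameters $k$ and
$c$. For $k=2$ the latter equals $w_vc(1-c)\ge w_vc/2$. In general $\min(X,k-X)=X-(2X-k)_+$, where
$x_+=\max(x,0)$. So it suffices to prove $\EE(2X-k)_+\le 2c\sqrt k$. Put $Y=X-kc$. If $c\ge1/4$, then
$$\EE(2X-k)_+\le 2\,\EE Y_+=\EE|Y|\le\sqrt k/2\le 2c\sqrt k.$$
If $c<1/4$, then $2X-k\le 2Y-k/2\le 2Y^2/k$, and so $\EE(2X-k)_+\le 2\,\EE Y^2/k\le 2c$.
\end{proof}

\section{Induced copies of No.~13}

A set of matching edges {\em induces} a subtanglegram, obtained by restricting both trees to the
corresponding leaves and suppressing vertices with one child. The theorem of \cite{kurat} says that
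$\Crt(T)=0$ if and only if $T$ induces neither of two tanglegrams of size $4$, called No.~6 and
No.~13 there. In No.~6 the internal vertices of each tree lie on one path. In No.~13 both trees are
complete, and they pair up the four matching edges differently (Figure~\ref{fig:13}).

\begin{figure}[htbp]
\begin{center}
\begin{tikzpicture}
\draw (2,1.2)--(0,0)--(2,-1.2);
\draw (1.2,.72)--(2,.4);
\draw (1.2,-.72)--(2,-.4);
\draw (4.5,1.2)--(6.5,0)--(4.5,-1.2);
\draw (5.3,.72)--(4.5,.4);
\draw (5.3,-.72)--(4.5,-.4);
\draw[dashed] (2,1.2)--(4.5,1.2);
\draw[dashed] (2,.4)--(4.5,-.4);
\draw[dashed] (2,-.4)--(4.5,.4);
\draw[dashed] (2,-1.2)--(4.5,-1.2);
\foreach \y in {1.2,.4,-.4,-1.2}{
  \node[fill=black,rectangle,inner sep=2pt] at (2,\y) {};
  \node[fill=black,rectangle,inner sep=2pt] at (4.5,\y) {};}
\foreach \x/\y in {0/0,1.2/.72,1.2/-.72,6.5/0,5.3/.72,5.3/-.72}{
  \node[fill=black,circle,inner sep=1.5pt] at (\x,\y) {};}
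\node at (2.4,1.45) {$a$};
\node at (2.4,.55) {$b$};
\node at (2.4,-.55) {$a'$};
\node at (2.4,-1.45) {$b'$};
\node at (.8,1.05) {$u(e)$};
\node at (.8,-1.05) {$u(e')$};
\node at (6.8,0) {$v$};
\end{tikzpicture}
\end{center}
\caption{The copy of No.~13 formed by $e=(a,b)$ and $e'=(a',b')$.}\label{fig:13}
\end{figure}

Let $e,e'\in P_v$. If $u(e)$ and $u(e')$ are nested, then the signs of $e$ and $e'$ are decided on
one path from the root of $L$. If they are disjoint, then $e$ and $e'$ consist of four distinct
matching edges that induce No.~13. In this case we call the ordered pair $(e,e')$ a {\em copy} at
$v$, and give it the {\em weight} $1/w_v$. Copies do not depend on the layout. They have been used
before to bound the crossing number from below \cite{anderson}; the weights make the bound linear.

\begin{lemma}\label{lem:copies}
Let $e=(a,b)$ and $e'=(a',b')$ form a copy. In every layout exactly one of the pairs $(a,b')$ and
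$(a',b)$ crosses. The total weight of all copies is at most $2\Crt(T)$.
\end{lemma}

\begin{proof}
One of $u(e)$ and $u(e')$ precedes the other in $p$, so $(a,b')$ and $(a',b)$ have opposite signs.
Both lie in $P_v$, hence exactly one crosses. In an optimal layout, a crossing pair in $P_v$ plays
the role of $(a,b')$ in at most $w_v$ copies and the role of $(a',b)$ in at most $w_v$ copies. Each
of these has weight $1/w_v$.
\end{proof}

This already gives a constant factor when one tree is complete, and the argument is a model for the
proof of the main result.

\begin{corollary}\label{cor:four}
If $L$ has height $h$, a layout with at most $4\Crt(T)$ crossings can be found in time
$2^hn^{O(1)}$.
\end{corollary}

\begin{proof}
Obtain $F(p)$ from $S_2(p)$ by replacing the score of every copy by $1/2$. By
Lemma~\ref{lem:copies}, $S_2(p)\le F(p)\le S_2(p)+\Crt(T)$. If $\hat p$ minimizes $F$ and $p^*$
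minimizes $\Cr(p)$, then Lemma~\ref{lem:sample} gives
$\Cr(\hat p)\le 2F(\hat p)\le 2F(p^*)\le 4\Crt(T)$. Each non-constant term of $F$ depends only on
the orientations of one vertex of $L$ and its ancestors; assign the term to that vertex. For every
$u$ and every orientation of its proper ancestors, the minimum of the terms assigned within the
subtree of $u$ follows from the corresponding minima for its two children. So $\hat p$ is found by
working upwards from the leaves.
\end{proof}

To approach the factor $1$ we must evaluate almost all copies exactly. The next lemma shows that in
a good layout the two halves of almost every copy are close together. For $t\ge2$, call a copy
$(e,e')$ {\em $t$-wide} in $p$ if the distance between the intervals $p(u(e))$ and $p(u(e'))$ is
greater than $t^2|u(e)|$.

\begin{lemma}\label{lem:wide}
For every layout $(p,q)$, the total weight of the copies that are $t$-wide in $p$ is at most
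$18\Cr(p,q)/t$.
\end{lemma}

\begin{proof}
Put $I=\Cr(p,q)$, and let $\chi(a)$ be the number of matching edges that cross $a$. Then
\begin{equation}\label{eq:disp}
|p(a)-q(a)|\le\chi(a)\qquad\text{and}\qquad\sum_{a\in\sigma}\chi(a)=2I.
\end{equation}
Indeed, $p(a)-q(a)$ is the number of edges that precede $a$ only in $p$, minus the number that
precede it only in $q$. (This is the easy half of the Diaconis--Graham inequality \cite{dg}.) Since
the vertices of $L$ containing a given leaf form a chain, we also have, for every $y>0$:
\begin{itemize}
\item[($*$)] at most $y$ matching edges share with a given one a vertex of $L$ of size less than $y$.
\end{itemize}

Consider a $t$-wide copy $(e,e')$ at $v$. By Lemma~\ref{lem:copies} we can name the children of $v$
as $A,B$, the members of $e$ as $a,b$, and the members of $e'$ as $a',b'$, in such a way that
$a,a'\in A$, $b,b'\in B$, and $a'$ crosses $b$. The quadruple $(a,b,a',b')$ determines the copy,
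whose weight is $1/(|A||B|)$. Put $\Delta=|p(a)-p(a')|$, so that $|u(e)|<\Delta/t^2$.

Case (A): $\Delta\le t|A|$. Then $|u(e)|<|A|/t$. There are $2I$ choices for the ordered crossing
pair $(a',b)$, and it determines $v$, $A$ and $B$. By ($*$) there are then at most $|A|/t$ choices
for $a$, and there are at most $|B|$ choices for $b'$. These copies weigh at most $2I/t$ in total.

If Case (A) does not hold, then $|q(a)-q(a')|<|A|<\Delta/t\le\Delta/2$. By \eqref{eq:disp} and the
triangle inequality, $\chi(a)+\chi(a')>\Delta/2$. This leaves two cases.

Case (B): $\Delta>t|A|$ and $\chi(a)>\Delta/4$. Then $|u(e)|<4\chi(a)/t^2$, so by ($*$) there are at
most $4\chi(a)/t^2$ choices for $b$ once $a$ is given. The copies with a given first pair $e$ weigh
at most $1$ together. Summing over $a$, we get a total of at most $8I/t^2\le 4I/t$.

Case (C): $\Delta>t|A|$ and $\chi(a')>\Delta/4$. Fix $a'$ and put $y=4\chi(a')/t$. Then $|A|<y$ and
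$|u(e)|<y/t$. The vertex $v$ is an ancestor of $a'$ in $R$, and together with $a'$ it determines $A$
and $B$. For a given $v$ there are at most $|A|$ choices for $a$, then at most $\min(|B|,y/t)$
choices for $b$ by ($*$), and at most $|B|$ choices for $b'$. So $v$ contributes at most
$\min(|B|,y/t)$. The highest vertex $v$ that occurs contributes at most $y/t$. The sets $B$ of all
the others are pairwise disjoint subsets of its child $A$, so they contribute at most $y$ together.
Thus $a'$ accounts for at most $y+y/t\le 6\chi(a')/t$, and the total is at most $12I/t$.

The three bounds add up to $18I/t$.
\end{proof}

\section{Zipping layouts}

The {\em thread} of an order $p$ of $L$ at an integer $z$ is the set of internal vertices $u$ with
$z\in p(u)$, together with their orientations. It is empty unless $1\le z\le n$, in which case it
describes the path from the root to the matching edge in position $z$.

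Lemma~3 of \cite{kurat} merges two planar layouts that share one matching edge along the path
through that edge. The following version allows crossings. That a leaf in a given position separates
the choices before it from those after it was also used by Brandes \cite{brandes} for ordering the
leaves of a single complete tree.

\begin{lemma}\label{lem:zip}
If the orders $p'$ and $p''$ have the same thread at $z$, then one can find in polynomial time an
order $p$ that has the same thread as $p'$ at every integer $x\le z$, and the same thread as $p''$
at every integer $x\ge z$.
\end{lemma}

\begin{proof}
If $z<1$ take $p=p''$, and if $z>n$ take $p=p'$. Otherwise the common thread determines the matching
edge in position $z$ and the interval of every subtree that hangs from the path to this edge. Each
such interval lies before $z$ or after $z$. Keep the orientations on the thread, orient the subtrees
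before $z$ as in $p'$, and orient those after $z$ as in $p''$. A thread at $x\ne z$, if non-empty,
follows the common path and then enters a subtree on the same side of $z$ as $x$, which proves the
claim.
\end{proof}

Fix an integer $M\ge2$. Let $C=[x,y]$, where $x<y$ are integers; its {\em length} is $y-x$. An
internal vertex $u$ of $L$ is {\em visible} from $C$ in the order $p$ if
\begin{itemize}
\item $p(u)$ contains $x$ or $y$, or
\item $p(u)$ meets $C$ and $|u|\ge(y-x)/M$.
\end{itemize}
The {\em view} of $p$ from $C$ is the set of visible vertices together with their orientations.
Ancestors of visible vertices are visible, so the view determines the intervals of all visible
vertices. This has the following consequences.
\begin{enumerate}
\item[(V1)] The view from $C$ determines the threads at $x$ and $y$, and it is determined by the
threads at the integers of $C$.
\item[(V2)] If $z=(x+y)/2$ is an integer, then the view from $C$ is determined by the views from its
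{\em halves} $[x,z]$ and $[z,y]$. Indeed, a vertex that is visible from $C$ is visible from one of
the halves, and its interval tells whether it is visible from $C$.
\end{enumerate}

\begin{lemma}\label{lem:views}
Let $L$ have height $h$. Put $\beta=(M+2)h$ or, if $L$ is $\alpha$-balanced, $\beta=2h+M/\alpha$.
Then there are at most $2^\beta$ views from $C$, and an order realizing each of them can be listed
in total time $2^\beta n^{O(1)}$.
\end{lemma}

\begin{proof}
We first show that at most $\beta$ vertices are visible in any order. At most $2h$ vertices lie on
the threads at $x$ and $y$. Let $U$ be the set of the other visible vertices. These are the internal
vertices of size at least $(y-x)/M$ whose intervals lie strictly between $x$ and $y$. Vertices at
the same distance from the root are disjoint, so at most $M$ of them are in $U$, and $|U|\le Mh$.

Suppose that $L$ is $\alpha$-balanced. Every vertex on the path from a member of $U$ to an ancestor
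in $U$ is itself in $U$. Hence the children of members of $U$ that are not in $U$ are pairwise
disjoint, and there are at least $|U|$ of them. Each has size at least $\alpha(y-x)/M$ and lies
strictly between $x$ and $y$. Therefore $|U|\le M/\alpha$.

To list the views, go down from the root. Once the proper ancestors of a vertex are oriented, we
know whether it is visible. If it is, branch on its two orientations. If it is not, no vertex below
it is visible, and we orient its subtree arbitrarily. Each outcome is reached after at most $\beta$
branchings.
\end{proof}

Let $C_0$ be an interval with integer endpoints whose length is a power of two. Its {\em cells} are
$C_0$ and the intervals obtained from it by repeated halving, down to length $1$. Note that the two
halves of a cell have one integer in common.

\begin{lemma}\label{lem:dp}
Suppose that $\varphi(C,p)$ depends only on the cell $C$ and on the view of $p$ from $C$. Then an
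order that minimizes $\sum_C\varphi(C,p)$ can be found with at most $4^\beta$ evaluations of
$\varphi$ and $4^\beta n^{O(1)}$ further operations per cell.
\end{lemma}

\begin{proof}
Let $\Phi(C,p)$ be the sum of $\varphi(C',p)$ over all cells $C'\subseteq C$. For each cell $C$ and
each view from $C$, we store an order that minimizes $\Phi(C,\cdot)$ among the orders with this
view, and the value of the minimum. For cells of length $1$ any order with the given view will do,
and Lemma~\ref{lem:views} supplies one.

Let $C$ have halves $C'$ and $C''$ that meet in $z$. For all orders $p'$ stored at $C'$ and $p''$
stored at $C''$ with the same thread at $z$, form the order $p$ of Lemma~\ref{lem:zip}. By (V1), $p$
has the same view as $p'$ from every cell in $C'$, and the same view as $p''$ from every cell in
$C''$. Hence
$$\Phi(C,p)=\varphi(C,p)+\Phi(C',p')+\Phi(C'',p'').$$
For each view from $C$ keep the best order formed in this way.

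To see that this is correct, let $\tilde p$ be any order, and let $p'$ and $p''$ be the orders
stored for its views from $C'$ and $C''$. By (V1) both have the same thread at $z$ as $\tilde p$, so
they are zipped into an order $p$. By (V2), $p$ and $\tilde p$ have the same view from $C$. Thus
$\varphi(C,p)=\varphi(C,\tilde p)$, and by induction $\Phi(C,p)\le\Phi(C,\tilde p)$. Finally, take
the best order stored at $C_0$.
\end{proof}

\section{Nearly optimal layouts}

We can now state the main result. It places no condition on $R$, and by symmetry the roles of the
two trees may be exchanged.

\begin{theorem}\label{thm:main}
There is a deterministic algorithm that, given $0<\eps\le1$ and a tanglegram $T=(L,R,\sigma)$ of
size $n$, finds a layout with at most $(1+\eps)\Crt(T)$ crossings. If $L$ has height $h$, its
running time is
$$2^{O(h/\eps^{15})}\,n^{O(1)}.$$
If $L$ is $\alpha$-balanced, its running time is $2^{O(1/(\alpha\eps^{15}))}\,n^{O(1/\alpha)}$.
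\end{theorem}

\begin{corollary}\label{cor:ptas}
The Tanglegram Layout Problem has a polynomial time approximation scheme on tanglegrams in which one
tree has height $O(\log n)$. If one tree is complete, the running time is
$2^{O(1/\eps^{15})}n^{O(1)}$.
\end{corollary}

Unless $\mathrm{P}=\mathrm{NP}$, the time cannot be made polynomial in $1/\eps$, even for two
complete trees: the choice $\eps=1/n^2$ would solve the problem exactly. The dependence on the
height is also essentially the right one. The Gap Exponential Time Hypothesis (Gap-ETH)
\cite{dinur,mr} asserts that for some $\delta>0$, no algorithm decides in time $2^{o(m)}$ whether a
formula with $m$ clauses, each on three distinct variables, is satisfiable or has at least
$\delta m$ false clauses under every assignment.

\begin{corollary}\label{cor:lower}
Under Gap-ETH, the exponent $O(h)$ in Theorem~\ref{thm:main} is optimal for all sufficiently small
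fixed $\eps$: no algorithm achieves the ratio $1+\eps$ in time $2^{o(h)}n^{O(1)}$, even if both
trees have height at most $h$.
\end{corollary}

We have not tried to optimize the exponent $15$, and the scheme is not meant to be practical. For
balanced trees the roles of $\eps$ and $n$ in the running time are separated. We do not know whether
this is possible in general.

\begin{question}
Is there a function $f$ such that the ratio $1+\eps$ can be achieved in time
$f(\eps)\,2^{O(h)}n^{O(1)}$, with absolute constants in the exponents, whenever one tree has height
$h$?
\end{question}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $k=\lceil 64/\eps^2\rceil$, let $t$ be the least power of two with $t\ge 48k^2/\eps$, and let
$M=t^3=O(\eps^{-15})$. We construct upper bounds $F_s$ on $S_k$ that can be minimized by
Lemma~\ref{lem:dp}, and show that one of them is nearly tight at an optimal order. The index $s$ is
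a shift of the cells, as in Arora's scheme for the Euclidean travelling salesman problem
\cite{arora}.

For an internal vertex $u$ of $L$, let $\ell(u)$ be the power of two with
$M|u|/2<\ell(u)\le M|u|$. Let $N$ be its value at the root, so $n<N\le Mn$ and every $\ell(u)$
divides $N$. For $s\in\{0,\dots,N-1\}$ we use the cells of $C_0=[-s,2N-s]$. The endpoints of a cell
of length $\ell$ are congruent to $-s$ modulo $\ell$. The {\em home} of $u$ in the order $p$ is the
unique cell $[x,y]$ of length $\ell(u)$ with $x\le\min p(u)<y$. As $\ell(u)/M\le|u|$, we have:
\begin{itemize}
\item[($**$)] if $|u'|\ge|u|$ and $p(u')$ meets the home of $u$, then $u'$ is visible from that home.
\end{itemize}
In particular $u$ is visible from its own home.

Fix a linear order $\prec$ on the internal vertices of $L$ in which sizes do not decrease. The
{\em leader} of a sample $(e_1,\dots,e_k)$ is the first of $u(e_1),\dots,u(e_k)$ under $\prec$. The
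sample is {\em seen} if all of $u(e_1),\dots,u(e_k)$ are visible from the home of its leader. Its
{\em charge} is its score if it is seen, and $1/2$ otherwise. Let $F_s(p)$ be the sum of weight
times charge over all samples. Since no score exceeds $1/2$,
\begin{equation}\label{eq:upper}
S_k(p)\le F_s(p)\qquad\text{for all $p$ and $s$.}
\end{equation}

\smallskip
{\em Minimizing $F_s$.} Let $\varphi(C,p)$ be the part of $F_s(p)$ that comes from the samples whose
leader has home $C$, so that $F_s(p)=\sum_C\varphi(C,p)$. The vertices with home $C$ are visible
from $C$ and can be recognized from their intervals. The view from $C$ also tells which of the
samples they lead are seen, and it gives the signs of all entries of those samples. Hence
$\varphi(C,p)$ depends only on $C$ and this view.

We can evaluate $\varphi(C,p)$ without listing the samples. Fix an internal vertex $v$ of $R$ and a
vertex $u$ with home $C$. Among the pairs $e\in P_v$ with $u(e)\succeq u$, let $m_0$ count those for
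which $u(e)$ is not visible from $C$, and let $m_+$ and $m_-$ count the remaining positive and
negative ones. Form
$$\sum_{i=0}^k\binom ki m_+^{\,i}\,m_-^{\,k-i}\,\frac{\min(i,k-i)}{k}
+\frac{(m_++m_-+m_0)^k-(m_++m_-)^k}{2},$$
and subtract the same expression for the pairs with $u(e)\succ u$. The difference is the sum of the
charges of the samples at $v$ with leader $u$. Multiply by $w_v^{1-k}$ and sum over $u$ and $v$. All
values have the common denominator $2k\prod_v w_v^{k-1}$, so the arithmetic takes time polynomial in
$n$ and $k$.

For each $s$, the algorithm finds an order $p_s$ minimizing $F_s$ by Lemma~\ref{lem:dp}. It returns
the $p_s$ with the least $\Cr(p_s)$, together with the best order of $R$ from \eqref{eq:oneside}.
There are $N\le Mn$ shifts and fewer than $4N$ cells for each, so the running time is
$4^\beta(Mn)^{O(1)}$. Lemma~\ref{lem:views} now gives both time bounds, since an $\alpha$-balanced
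tree has height $O(\alpha^{-1}\log n)$.

\smallskip
{\em Finding a good shift.} Let $(p^*,q^*)$ be an optimal layout and put $I=\Crt(T)$. In this step
all intervals and homes refer to $p^*$. Call a copy $(e,e')$ {\em lost} if the interval of $u(e')$
does not meet the home of $u(e)$, and let $\Lambda_s$ be the total weight of the lost copies.

Suppose that a sample is not seen. Let $u(e_i)$ be its leader, and let $u(e_j)$ be invisible from
the home of the leader. Then $j\ne i$ and $|u(e_j)|\ge|u(e_i)|$. By ($**$) the interval of $u(e_j)$
misses that home. In particular $u(e_j)$ does not contain $u(e_i)$, and being at least as large, it
is disjoint from $u(e_i)$. So $(e_i,e_j)$ is a lost copy. For fixed $i\ne j$, the samples at $v$
with prescribed entries $e_i$ and $e_j$ have total weight $w_v^{k-2}w_v^{1-k}=1/w_v$, which is the
weight of the copy. Therefore
\begin{equation}\label{eq:lost}
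F_s(p^*)\le S_k(p^*)+\frac{k^2}{2}\Lambda_s\le I+\frac{k^2}{2}\Lambda_s,
\end{equation}
where the second inequality is from Lemma~\ref{lem:sample}.

Now choose $s$ uniformly at random, and let $(e,e')$ be a copy that is not $t$-wide. Write $u=u(e)$
and $z=\min p^*(u)$, and let $z'$ be the point of $p^*(u(e'))$ nearest to $z$. Then
$|z-z'|\le(t^2+1)|u|$. If the copy is lost, then $z'$ lies outside the home of $u$. In that case an
endpoint of the home is among the $|z-z'|$ integers $x$ with $\min(z,z')<x\le\max(z,z')$. Each of
these integers is congruent to $-s$ modulo $\ell(u)$ with probability $1/\ell(u)$. So the copy is
lost with probability at most
$$\frac{(t^2+1)|u|}{\ell(u)}\le\frac{2(t^2+1)}{t^3}\le\frac3t.$$
The $t$-wide copies weigh at most $18I/t$ by Lemma~\ref{lem:wide}, and all copies weigh at most $2I$
by Lemma~\ref{lem:copies}. Hence $\EE\Lambda_s\le 24I/t$. By \eqref{eq:lost} there is a shift $s$
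with
$$F_s(p^*)\le I+\frac{12k^2}{t}I\le\Bigl(1+\frac\eps4\Bigr)I.$$
For this $s$, Lemma~\ref{lem:sample}, the inequality $2/\sqrt k\le\eps/4$, and \eqref{eq:upper} give
$$\Bigl(1-\frac\eps4\Bigr)\Cr(p_s)\le S_k(p_s)\le F_s(p_s)\le F_s(p^*)\le
\Bigl(1+\frac\eps4\Bigr)I.$$
Since $1+\eps/4\le(1+\eps)(1-\eps/4)$ for $0<\eps\le1$, we conclude that
$\Cr(p_s)\le(1+\eps)\Crt(T)$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:lower}]
We use the standard reduction from satisfiability to maximum cut. Given a formula with $m$ clauses,
introduce a new variable $w$ for each clause. Let $G$ have a vertex for each literal and one more
vertex $o$. For the clause $x\vee y\vee z$, add the triangles $xyw$ and $\bar wzo$. Join each literal
to its negation by twice as many parallel edges as there are triangles containing one of the two.
Then $G$ has $O(m)$ vertices and edges.

If a literal and its negation lie in the same part, moving one of them does not increase the number
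of edges inside the parts. So some optimal partition separates each literal from its negation, and
it defines an assignment in which the part of $o$ means false. A triangle has three edges inside a
part if it is not split, and one otherwise. With the best value of $w$, both triangles of a true
clause are split, and exactly one triangle of a false clause is split. Hence $\unc(G)=2m$ if the
formula is satisfiable, and $\unc(G)\ge 2m+2\delta m$ if every assignment leaves $\delta m$ clauses
false.

Lemma~\ref{lem:hard} turns $G$ into a tanglegram of size polynomial in $m$ whose trees have height
$O(m)$. Let $\eps\le\delta/2$. In the first case a $(1+\eps)$-approximate layout has fewer than
$(1+\eps)(2m+1)D$ crossings. In the second case every layout has at least $(2m+2\delta m)D$
crossings, which is more when $m$ is large. An algorithm with running time $2^{o(h)}n^{O(1)}$ would
therefore distinguish the two cases in time $2^{o(m)}$.
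\end{proof}

\end{document}
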